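\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{framed}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\pw}{pw}
\DeclareMathOperator{\fvs}{fvs}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{A short proof of the parameterised hardness of maximum modularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{maximum modularity} of a graph measures how well its vertices can be divided into communities. Meeks and Skerman proved that computing it is W[1]-hard when the parameter is the pathwidth together with the size of a smallest feedback vertex set. We give a short proof of this theorem by a reduction from \textsc{Unary Bin Packing}. Correctness follows by summing one inequality over the parts of a partition. The inequality holds for every non-empty set of vertices, so no preliminary facts about optimal partitions are needed. The same argument gives the stronger theorem of Garvardt and Komusiewicz, in which the parameter is the number of vertices that must be deleted to leave a disjoint union of stars.
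\end{abstract}

\section{Introduction}

Many networks fall naturally into communities, with most edges inside the communities and few between them. The modularity function of Newman and Girvan~\cite{NG} assigns a score to each proposed division, and a common way to look for communities is to try to maximise this score. The associated decision problem is as follows.

\begin{framed}
\noindent\textsc{Modularity}\\
\textit{Input:} A graph $G$ and a rational number $q\in[0,1]$.\\
\textit{Question:} Does some partition of $V(G)$ have modularity at least $q$?
\end{framed}

Brandes et al.~\cite{Brandes} proved this problem NP-complete by a reduction from \textsc{3-Partition}, exploiting the preference of modularity for parts of equal volume. Meeks and Skerman~\cite{MS} began the study of its parameterised complexity. Alongside algorithms for graphs of small vertex cover number, treewidth or max leaf number, they showed that the problem is W[1]-hard for the combined parameter pathwidth plus feedback vertex number. Garvardt and Komusiewicz~\cite{GK} later strengthened this to hardness for the vertex deletion distance to a disjoint union of stars.

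Here we give a short proof of the hardness theorem~\cite[Theorem~3.1]{MS}, in the stronger form of~\cite{GK}. The argument in~\cite{MS} starts from a restricted version of \textsc{Equitable Connected Partition}, whose hardness has to be extracted from a proof in~\cite{Enciso}. It then uses structural facts about optimal partitions, and estimates the contribution of a part in six cases according to the size of its edge boundary. We replace these steps with one inequality (Claim~\ref{clm}), proved by counting edges. The only result we import is the hardness of \textsc{Unary Bin Packing}~\cite{JKMS}.

The ingredients of our graph come from earlier work. Representing items by stars joined to bin vertices is a known approach to \textsc{Equitable Connected Partition}; see Gima and Otachi~\cite{GO} and Bla\v{z}ej et al.~\cite{BKPS}. From~\cite{MS} we take the ideas of keeping special vertices apart by giving them many leaves, of adjusting the number of edges with extra components, and of seeking a bound that is tight on every part. The closest earlier result is that of~\cite{GK}. We have checked its statement against the abstract only, but recall that it too is proved by encoding \textsc{Unary Bin Packing} with stars, and we claim no novelty for that encoding.

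The simplification lies in the analysis. We choose the extra components to be stars with exactly the volume of a full bin, so that they need no separate treatment. We then bound the contribution of an \emph{arbitrary} vertex set by an additive function of the set. This one bound accounts for disconnected parts, leaves separated from their neighbours, unpacked items, merged bins and unequal loads.

\subsection{The modularity function}

Let $G=(V,E)$ be a simple graph with $m\ge1$ edges. For $A\subseteq V$, we write $e(A)$ for the number of edges with both ends in $A$, and $\vol(A)$ for the sum of the degrees in $G$ of the vertices of $A$. The \emph{modularity} of a partition $\cA$ of $V$ into non-empty parts is
\[
q_{\cA}(G)=\sum_{A\in\cA}\left(\frac{e(A)}{m}-\frac{\vol(A)^2}{4m^2}\right),
\]
and $q^*(G)$ is the largest value this takes. We use nothing about modularity beyond this definition.

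\subsection{Notation and definitions}

We write $[n]=\{1,\dots,n\}$, and $G[A]$ for the subgraph induced by $A$. The pathwidth of $G$ is denoted by $\pw(G)$, and $\fvs(G)$ is the least number of vertices whose deletion leaves a forest. For these notions, and for parameterised reductions, see~\cite{Cygan}.

A \emph{star forest} is a disjoint union of stars, where a single vertex counts as a star. Star forests have pathwidth at most one, and deleted vertices can be added to every bag of a path decomposition. So if deleting $k$ vertices from $G$ leaves a star forest, then $\pw(G)\le k+1$ and $\fvs(G)\le k$.

\section{The hardness result}

This section is devoted to the following theorem.

\begin{thm}\label{thm:main}
\textsc{Modularity} is $\mathrm{W}[1]$-hard when parameterised by the least number of vertices whose deletion from $G$ leaves a star forest. In particular, it is $\mathrm{W}[1]$-hard when parameterised by $\pw(G)+\fvs(G)$.
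\end{thm}

We reduce from a standard packing problem.

\begin{framed}
\noindent\textsc{Unary Bin Packing}\\
\textit{Input:} Positive integers $a_1,\dots,a_n$ (the item sizes), $B$ and $k$, written in unary.\\
\textit{Parameter:} $k$.\\
\textit{Question:} Can $[n]$ be split into $k$ possibly empty sets $I_1,\dots,I_k$ with $\sum_{i\in I_j}a_i\le B$ for all $j$?
\end{framed}

\begin{thm}[Jansen, Kratsch, Marx and Schlotter~\cite{JKMS}]
\textsc{Unary Bin Packing}, parameterised by $k$, is $\mathrm{W}[1]$-hard.
\end{thm}

A small normalisation will make the numbers of leaves in our graph integers.

\begin{lma}\label{lma:odd}
\textsc{Unary Bin Packing} remains $\mathrm{W}[1]$-hard when every $a_i$ is odd and $\sum_i a_i=kB$.
\end{lma}

\begin{proof}
Replace each $a_i$ by $2na_i-1$, and $B$ by $2nB$. A set of $r\le n$ items that had total size $t$ now has total size $2nt-r$, so it fits in a new bin exactly when it fitted in an old one. If the total size now exceeds the total capacity, the answer is no. Otherwise, add items of size one until the two are equal. These items fill the space left by any packing, so the answer is unchanged.
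\end{proof}

We can now give the reduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take an instance as in Lemma~\ref{lma:odd}, and set
\[
S=\sum_{i=1}^n a_i=kB,\qquad K=kS,\qquad T=4nK.
\]
The graph $G=(V,E)$ has $K$ \emph{hubs} $u_1,\dots,u_K$ and $n$ \emph{item vertices} $v_1,\dots,v_n$. Join every item vertex to each of the first $k$ hubs. Then attach new pendant vertices, which we call \emph{leaves}, as in the table. The \emph{star} of a hub or item vertex is the set consisting of that vertex and its leaves.
\[
\begin{array}{l|c|c}
\text{vertex} & \text{number of leaves} & \text{volume of its star in } G\\ \hline
v_i & k(a_i-1)/2 & ka_i\\
u_j,\ j\le k & (T-S-n)/2 & T-S\\
u_j,\ j>k & T/2 & T
\end{array}
\]
The numbers of leaves are non-negative integers: the $a_i$ are odd, so $S+n$ is even, and $T\ge S+n$. The graph can be built in polynomial time, and deleting $u_1,\dots,u_k$ leaves a star forest.

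Adding up the volumes gives $2m=KT$, so $m=2nK^2$. Apart from the $nk$ edges between hubs and item vertices there is one edge for each leaf, so $|V|-K=m-n(k-1)$. Our threshold is
\[
q_0=\frac{|V|-K}{m}-\frac1K=1-\frac1K-\frac{k-1}{2K^2},
\]
which lies in $[0,1]$ because $1\le k\le K$. We will show that $q^*(G)\ge q_0$ if and only if the items can be packed.

For $A\subseteq V$, let $h(A)$ be the number of hubs in $A$, and let $x(A)=\vol(A)/T$. Call $A$ \emph{full} if $h(A)=x(A)=1$ and $G[A]$ is a tree.

\begin{claim}\label{clm}
Every non-empty set $A\subseteq V$ satisfies
\begin{equation}\label{eq:key}
\frac{e(A)}{2n}-x(A)^2\;\le\;\frac{|A|-h(A)}{2n}+h(A)-2x(A),
\end{equation}
with equality if and only if $A$ is full.
\end{claim}

We first deduce the theorem from the claim. Sum~\eqref{eq:key} over the parts of any partition $\cA$. The left-hand sides add up to $K^2q_{\cA}(G)$. Since $h(V)=x(V)=K$, the right-hand sides add up to $(|V|-K)/(2n)-K=K^2q_0$. Hence $q^*(G)\ge q_0$ if and only if $V$ can be partitioned into full sets.

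In a partition into full sets, each part is connected and contains exactly one hub. So each leaf lies with its neighbour, and each item vertex lies with one of $u_1,\dots,u_k$. The partition therefore arises from a splitting $I_1,\dots,I_k$ of $[n]$ as follows: for $j\le k$ we merge the star of $u_j$ with the stars of the $v_i$ with $i\in I_j$, and for $j>k$ the star of $u_j$ is a part by itself.

Conversely, every splitting of $[n]$ gives in this way a partition into trees with one hub each. The parts with $j>k$ have volume $T$, and for $j\le k$ the part containing $u_j$ has volume
\[
T-S+k\sum_{i\in I_j}a_i=T+k\Big(\sum_{i\in I_j}a_i-B\Big).
\]
Thus $V$ has a partition into full sets if and only if some splitting has $\sum_{i\in I_j}a_i=B$ for all $j$. As the total size is $kB$, this holds if and only if the items can be packed. Only the claim remains to be proved.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm}]
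Writing $h=h(A)$ and $x=x(A)$, we rearrange~\eqref{eq:key} as
\begin{equation}\label{eq:square}
\frac{e(A)-|A|+h}{2n}\;\le\;(x-1)^2+(h-1).
\end{equation}

Suppose that $h=0$. Then $G[A]$ is a forest, so it has $|A|-e(A)$ components. Each is a single leaf or lies in the star of an item vertex, and so has volume at most $kS=K$. Hence $|A|-e(A)\ge\vol(A)/K=4nx$, and the left-hand side of~\eqref{eq:square} is at most $-2x$. The right-hand side is $x^2-2x$, which is strictly larger because $x>0$.

Now suppose that $h\ge1$. Charge each edge of $G[A]$ to its leaf if it has one, and otherwise to its item vertex. No hub is charged, each leaf is charged at most once, and each item vertex at most $h$ times. There are at most $n$ item vertices in $A$, so
\[
e(A)\le(|A|-h)+n(h-1).
\]
The left-hand side of~\eqref{eq:square} is therefore at most $(h-1)/2$, and the inequality follows. Equality forces $h=1$ and $x=1$, and hence $e(A)=|A|-1$. Every cycle of $G$ contains at least two hubs, so $G[A]$ is then a tree and $A$ is full. Finally, if $A$ is full, both sides of~\eqref{eq:square} are zero.
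\end{proof}

\section{Conclusions and Open Problems}

We have obtained the hardness theorems of~\cite{MS} and~\cite{GK} from a single inequality for vertex sets. The graphs produced by the reduction are bipartite and have treedepth at most $k+2$, so the proof also gives W[1]-hardness for treedepth on bipartite graphs.

The stars representing the items have unbounded size. The reduction therefore says nothing about vertex integrity, where the components left after the deletion must also be small, and it would be interesting to know whether \textsc{Modularity} is fixed-parameter tractable for that parameter.

\end{document}
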